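# A Short Proof of Privacy for Functional Data with Gaussian Perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirshani, Reimherr and Slavković showed that Gaussian noise, scaled to a sensitivity in the Cameron–Martin norm, gives differential privacy on all Borel sets of a separable Banach space. We prove their theorem, with the same hypotheses and constant, from one covariance computation and one pointwise inequality for the normal density on the real line. The proof needs no Cameron–Martin theorem, no density on a function space, no finite-dimensional privacy theorem and no Gaussian tail estimate. The guarantees for nonlinear releases and finite projections follow as corollaries.

## 1 Introduction

Growth curves, sensor records and medical images describe individuals in great detail, and statistics computed from them can reveal who took part in a study. *Differential privacy*, DP, limits this risk by requiring that the law of a release barely depend on any single record [7].

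In *functional data analysis*, FDA, the release is often itself a function. Privacy must then be verified on an infinite-dimensional space, where there is no Lebesgue measure with which to compare two laws. This note shows that for Gaussian noise the comparison can be made on the real line.

**Related Work:** The proofs we know of follow one of two routes. Hall, Rinaldo and Wasserman [9] establish DP for Gaussian vectors, bound the sensitivity of every finite set of evaluations by a reproducing kernel norm, and pass to the generated $\sigma$-algebra by a limit. Mirshani, Reimherr and Slavković [12, Theorem 3.3] treat an arbitrary separable Banach space, and theirs is the theorem proved here. They obtain densities from the Cameron–Martin theorem, find the law of the log-likelihood ratio, and finish with a normal tail bound quoted from [9]. Soto et al. [13] use these densities to obtain Gaussian DP [6] in Hilbert spaces. Recently Chen, Chen, Song and Awan [4, Theorem 6] obtained Gaussian DP in Banach spaces, again from a Cameron–Martin lemma.

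The ideas we use also have a history. In $\mathbb R^d$, spherical noise is commonly reduced to one coordinate by a rotation [10, Appendix A; 8, Appendix A]. Splitting a Gaussian element into a one-dimensional part and an independent remainder is classical [2, Section 3.10; 11, Lecture 7]. Our scalar inequality is a pointwise form of the exponential tilting behind Chernoff's bound [5], which is a familiar tool in privacy [3].

**Our Contribution:** We combine these ideas into a short and complete proof, which we have not seen in the literature. For two neighboring datasets, we split off the component of the noise along the difference of their summaries. The two releases become one and the same randomized function of a real variable, with law $\mathcal N(0,1)$ in one case and $\mathcal N(-m,1)$ in the other. The privacy inequality is then obtained by integrating
$$
\varphi(x)\le e^{\epsilon}\varphi(x+m)+\delta\,\varphi(x-c),\qquad c=\sqrt{2\log(2/\delta)},
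$$
where $\varphi$ is the standard normal density.

In place of the Cameron–Martin theorem and the analysis of its likelihood ratio, we check that one covariance is zero. In place of the exceptional event and its tail estimate, we compare two pairs of exponents. The Gram matrices and the approximation of events in [9] are not needed either. We use only textbook probability and functional analysis, and no result from the privacy literature.

**Organization:** Section 2 fixes the definitions. Section 3 states two lemmas, the theorem and its corollaries. Section 4 contains concluding remarks. All proofs are in the Supplemental Material.

## 2 Background

### 2.1 Differential Privacy

Let $\mathcal D$ be a collection of datasets, and write $D\sim D'$ when two of them differ in one record. We take $\epsilon>0$ and $0<\delta<1$, since the condition below is vacuous for $\delta\ge1$.

**Definition 2.1** (see [8]). Random elements $\{\tilde\theta_D:D\in\mathcal D\}$ of a measurable space achieve $(\epsilon,\delta)$-DP if
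$$
P(\tilde\theta_D\in A)\le e^\epsilon P(\tilde\theta_{D'}\in A)+\delta
$$
for all $D\sim D'$ and all measurable sets $A$.

### 2.2 Functional Data Analysis

Let $\mathbb B$ be a real separable Banach space with its Borel $\sigma$-algebra, and let $\mathbb B^*$ be its dual. The noise $Z$ is a centered Gaussian element of $\mathbb B$. This means that $f(Z)$ is a centered normal variable, possibly of variance zero, for each $f\in\mathbb B^*$. Let $\nu$ be the law of $Z$, and let $\mathcal K$ be the closure of $\mathbb B^*$ in $L^2(\mathbb B,\nu)$.

As in [12], the *Cameron–Martin space* $\mathcal H$ consists of those $h\in\mathbb B$ for which the map $f\mapsto f(h)$ on $\mathbb B^*$ is continuous in the norm of $\mathcal K$. Its Riesz representative $T_h\in\mathcal K$ satisfies
$$
\mathrm E[T_h(Z)f(Z)]=f(h)\qquad(f\in\mathbb B^*), \tag{1}
$$
and one sets $\|h\|_{\mathcal H}^2=\mathrm E[T_h(Z)^2]$. This is a norm, because $h\mapsto T_h$ is linear and $\mathbb B^*$ separates points. We use nothing about $\mathcal H$ beyond this definition.

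We also need two routine facts, whose proofs are recalled in Section A.1.

- **(F1)** The Borel $\sigma$-algebra of $\mathbb B$ is generated by $\mathbb B^*$.
- **(F2)** For every $f\in\mathcal K$, the variable $f(Z)$ is centered normal.

### 2.3 Brownian Motion Example

Let $Z$ be Brownian motion in $C[0,1]$ and let $u(t)=t$. Since $\mathrm E[Z(1)Z(t)]=t$, we have $T_u(Z)=Z(1)$ and $\|u\|_{\mathcal H}=1$. The Brownian bridge $Z(t)-tZ(1)$ is independent of $Z(1)$. Adding a multiple of $u$ to the path moves the endpoint and leaves the bridge unchanged, so all the information about such a shift lies in one normal variable. Lemma 3.1 gives the same decomposition for every Gaussian noise and every direction in $\mathcal H$.

## 3 Privacy for Functional Summaries

Given a summary $\theta:\mathcal D\to\mathbb B$ and a scale $\sigma\ge0$, the mechanism releases $\tilde\theta_D=\theta_D+\sigma Z$. The next two notions are those of [12].

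**Definition 3.1.** The summary is *compatible* with $Z$ if $\theta_D\in\mathcal H$ for all $D\in\mathcal D$.

**Definition 3.2.** The *global sensitivity* of a compatible summary is $\Delta^2=\sup_{D\sim D'}\|\theta_D-\theta_{D'}\|_{\mathcal H}^2$.

### 3.1 Reducing to One Direction

Definition 2.1 compares only two datasets at a time, so we may decompose the noise in a way that depends on the pair. The mechanism itself does not change.

**Lemma 3.1.** *Let $u\in\mathcal H$ with $\|u\|_{\mathcal H}=1$. Then $Z=\xi u+W$, where $\xi\sim\mathcal N(0,1)$ and $W$ is a random element of $\mathbb B$ independent of $\xi$.*

The privacy parameters enter through the second lemma, which concerns only the function $\varphi(x)=(2\pi)^{-1/2}e^{-x^2/2}$.

**Lemma 3.2.** *Let $c=\sqrt{2\log(2/\delta)}$ and suppose that $0\le mc\le\epsilon\le1$. Then for all $x\in\mathbb R$,*
$$
\varphi(x)\le e^\epsilon\varphi(x+m)+\delta\,\varphi(x-c).
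$$

The last term has total mass $\delta$, which is why no tail probability has to be estimated.

### 3.2 Releasing Functions and Their Transformations

Together the lemmas give the main result.

**Theorem 3.1** ([12, Theorem 3.3]). *Suppose that $\theta$ is compatible with $Z$, that $\epsilon\le1$, and that*
$$
\sigma^2\ge\frac{2\log(2/\delta)}{\epsilon^2}\,\Delta^2 .
$$
*Then $\tilde\theta_D=\theta_D+\sigma Z$ achieves $(\epsilon,\delta)$-DP on the Borel $\sigma$-algebra of $\mathbb B$.*

**Corollary 3.1** ([12, Corollary 3.1]). *Under the same assumptions, $F(\tilde\theta_D)$ achieves $(\epsilon,\delta)$-DP for every measurable map $F$ from $\mathbb B$ to a measurable space.*

Finite projections, which have a separate proof in [12], are a special case. A functional $f\in\mathcal K$ is defined only $\nu$-almost everywhere, so its value at the release is understood by linearity:
$$
f(\tilde\theta_D):=\langle f,T_{\theta_D}\rangle_{\mathcal K}+\sigma f(Z).
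$$
By (1), this is the usual value when $f\in\mathbb B^*$.

**Corollary 3.2** ([12, Theorem 3.2]). *Under the same assumptions, $(f_1(\tilde\theta_D),\dots,f_N(\tilde\theta_D))$ achieves $(\epsilon,\delta)$-DP in $\mathbb R^N$ for any $f_1,\dots,f_N\in\mathcal K$.*

## 4 Conclusions

For each pair of neighboring datasets, the Gaussian mechanism on a Banach space is a scalar Gaussian mechanism followed by independent randomization. The Cameron–Martin norm of the difference of the summaries, divided by $\sigma$, is the size $m$ of the scalar shift. The proof uses compatibility only to place these differences in $\mathcal H$, and it uses $\epsilon\le1$ only through $e^{\epsilon/2}\le2$.

The reduction, equation (2) below, also yields the sharper guarantees found since [12]. For every $\epsilon>0$ it gives
$$
P(\tilde\theta_D\in A)-e^\epsilon P(\tilde\theta_{D'}\in A)
\le\int\bigl(\varphi(x)-e^\epsilon\varphi(x+m)\bigr)_+dx
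=\Phi\Bigl(\frac m2-\frac\epsilon m\Bigr)-e^\epsilon\,\Phi\Bigl(-\frac m2-\frac\epsilon m\Bigr),
$$
where $\Phi$ is the standard normal distribution function. The equality holds because the integrand is positive exactly when $x>\epsilon/m-m/2$. This is the bound of Balle and Wang [1], whose function space versions are due to [13, 4]. It too can therefore be proved without infinite-dimensional densities.

---

# Supplemental Material

## A Proofs

**Proof of Lemma 3.1.** Put $\xi=T_u(Z)$ and $W=Z-\xi u$. By (F2) and $\|u\|_{\mathcal H}=1$, we have $\xi\sim\mathcal N(0,1)$. For $f\in\mathbb B^*$, (1) gives
$$
\mathrm E[\xi f(W)]=\mathrm E[\xi f(Z)]-f(u)\,\mathrm E[\xi^2]=0 .
$$
For $f_1,\dots,f_k\in\mathbb B^*$, every linear combination of $\xi,f_1(W),\dots,f_k(W)$ is an element of $\mathcal K$ evaluated at $Z$. By (F2) these variables are jointly normal, so $\xi$ is independent of $(f_1(W),\dots,f_k(W))$. The events determined by such vectors form a $\pi$-system, which generates $\sigma(W)$ by (F1). Hence $\xi$ is independent of $W$. $\square$

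**Proof of Lemma 3.2.** If $x\le c-m/2$, then
$$
\frac{\varphi(x)}{\varphi(x+m)}=e^{m(x+m/2)}\le e^{mc}\le e^\epsilon .
$$
If $x>c-m/2$, then
$$
\frac{\varphi(x)}{\varphi(x-c)}=e^{c^2/2-cx}\le e^{-c^2/2}\,e^{mc/2}\le\frac\delta2\,e^{1/2}\le\delta .\qquad\square
$$

**Proof of Theorem 3.1.** Fix $D\sim D'$ and a Borel set $A\subset\mathbb B$. We may assume that $\theta_D\ne\theta_{D'}$, so that $\Delta>0$ and $\sigma>0$. Write $\theta_D-\theta_{D'}=\sigma m u$ with $\|u\|_{\mathcal H}=1$ and $m>0$. Then $m\le\Delta/\sigma\le\epsilon/c$, with $c$ as in Lemma 3.2. By Lemma 3.1,
$$
\tilde\theta_D=\theta_D+\sigma(W+\xi u),\qquad
\tilde\theta_{D'}=\theta_D+\sigma\bigl(W+(\xi-m)u\bigr).
$$
Let $g(x)=P\bigl(\theta_D+\sigma(W+xu)\in A\bigr)\in[0,1]$. By Fubini's theorem and the independence of $\xi$ and $W$, the function $g$ is measurable and
$$
P(\tilde\theta_D\in A)=\int g(x)\varphi(x)\,dx,\qquad
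P(\tilde\theta_{D'}\in A)=\int g(x)\varphi(x+m)\,dx. \tag{2}
$$
Multiply the inequality of Lemma 3.2 by $g(x)$ and integrate. Since $\int g(x)\varphi(x-c)\,dx\le1$, we obtain
$$
P(\tilde\theta_D\in A)\le e^\epsilon P(\tilde\theta_{D'}\in A)+\delta .\qquad\square
$$

**Proof of Corollary 3.1.** For each measurable set $S$ in the target space, apply Theorem 3.1 with $A=F^{-1}(S)$. $\square$

**Proof of Corollary 3.2.** For each $i$, choose $f_{ik}\in\mathbb B^*$ converging to $f_i$ in $L^2(\mathbb B,\nu)$ and, after passing to a subsequence, $\nu$-almost everywhere. Let $F_i(x)=\lim_k f_{ik}(x)$ where a finite limit exists, and $F_i(x)=0$ elsewhere. The map $F_i$ is Borel and does not depend on $D$. By (1),
$$
f_{ik}(\tilde\theta_D)=\langle f_{ik},T_{\theta_D}\rangle_{\mathcal K}+\sigma f_{ik}(Z)\longrightarrow f_i(\tilde\theta_D)\quad\text{almost surely.}
$$
Thus $F_i(\tilde\theta_D)=f_i(\tilde\theta_D)$ almost surely for each $D$, and Corollary 3.1 applies to $F=(F_1,\dots,F_N)$. $\square$

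### A.1 Derivation of the Background Facts

*(F1).* Let $(x_n)$ be dense in $\mathbb B$. By Hahn–Banach, choose $f_n\in\mathbb B^*$ of norm at most one with $f_n(x_n)=\|x_n\|$. Then $\|x\|\ge f_n(x)\ge\|x\|-2\|x-x_n\|$, so $\|x\|=\sup_nf_n(x)$ for every $x$. All balls therefore lie in the $\sigma$-algebra generated by $\mathbb B^*$. So does every open set, being a countable union of balls. The reverse inclusion holds because each $f\in\mathbb B^*$ is continuous. $\square$

*(F2).* Take $f_n\in\mathbb B^*$ with $f_n\to f$ in $L^2(\mathbb B,\nu)$. For each real $t$,
$$
\mathrm E\,e^{itf(Z)}=\lim_n\mathrm E\,e^{itf_n(Z)}=\lim_ne^{-t^2\|f_n\|_{\mathcal K}^2/2}=e^{-t^2\|f\|_{\mathcal K}^2/2}.\qquad\square
$$
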